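\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}

\title[Hendrickson's Conjecture for Highly Connected Graphs]{Hendrickson's Global Rigidity Conjecture for Highly Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hendrickson conjectured that every $(d+1)$-connected, generically redundantly rigid graph is generically globally rigid in $\mathbb{R}^d$. This is false for each $d\geq 3$. We show that, for large $d$, every counterexample of connectivity at least $d^{1.9}$ has at most $\binom{d+2}{2}$ vertices and is nearly bipartite, like the examples of Connelly and of Frank and Jiang. In particular, we determine the exact connectivity at which the conjecture becomes true in all large dimensions: it is $\lfloor (d+1)(d+2)/4\rfloor+1$. We also disprove a conjecture of Frank and Jiang on blow-ups of graphs.
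\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A \emph{framework} $G(p)$ is a graph $G=(V,E)$ together with a point $p_v\in\mathbb{R}^d$ for each vertex. It is \emph{globally rigid} if every framework in $\mathbb{R}^d$ with the same edge lengths is congruent to it, and \emph{locally rigid} if this holds for all nearby frameworks. It is \emph{generic} if its coordinates are algebraically independent over $\mathbb{Q}$. For generic frameworks, both kinds of rigidity depend only on $G$ and $d$ \cite{ar,cn2,ght}. We therefore call a graph \emph{generically locally rigid} (GLR) or \emph{generically globally rigid} (GGR). It is \emph{generically redundantly rigid} (GRR) if it stays GLR when any one edge is deleted. Connectivity always means vertex connectivity.

A \emph{stress matrix} of $G(p)$ is a symmetric $V\times V$ matrix that vanishes at all non-adjacent pairs of distinct vertices and annihilates both the all-ones vector and the coordinates of $p$. An edge is \emph{stressed} if some stress matrix of a generic framework is non-zero on it, or equivalently, if it lies in a circuit of the generic rigidity matroid. A graph is GRR exactly when it is GLR and all its edges are stressed; see \cite{fj}.

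\begin{theorem}[Hendrickson \cite{he}]\label{thm:he}
A graph with at least $d+2$ vertices that is GGR in $\mathbb{R}^d$ is $(d+1)$-connected and GRR.
\end{theorem}

Hendrickson conjectured the converse, which holds for $d\le 2$ \cite{cn2,jj}. Following Frank and Jiang \cite{fj}, we call a counterexample \emph{generically partially rigid} (GPR). The first ones were found by Connelly, and coning (adding a vertex joined to all others) produces more.

\begin{theorem}[Connelly \cite{cn}]\label{thm:cn}
If $m+m'=\binom{d+2}{2}$ and $m,m'\geq d+2$, then $K_{m,m'}$ is GPR in $\mathbb{R}^d$.
\end{theorem}

\begin{theorem}[Connelly and Whiteley \cite{cw}]\label{thm:cone}
A graph is GGR in $\mathbb{R}^d$ if and only if its cone is GGR in $\mathbb{R}^{d+1}$. The same holds for GLR and GRR.
\end{theorem}

Frank and Jiang found GPR subgraphs of Connelly's graphs among the $k$-chains, and infinite families of GPR graphs for $d\geq5$. They conjectured that a $(d+1)$-connected $k$-chain with more than $\binom{d+2}{2}$ vertices is GGR, and Tanigawa \cite{ta} proved this. Further GPR graphs appear in \cite{sy,ggj,gr}. Jord\'an, Kir\'aly and Tanigawa \cite{jkt} showed that suitable rings of cliques are GPR for every $d\geq3$. These rings can be arbitrarily large, but their connectivity is only $2d-2$.

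It is thus natural to try to repair the conjecture by raising the connectivity. Garamv\"olgyi, Gortler and Jord\'an \cite{ggj} record the question whether $K_{5,5}$ is the only $5$-connected GPR graph in $\mathbb{R}^3$, and Jackson, Jord\'an and Vill\'anyi \cite{jjv} prove that a $5$-connected graph whose edges are covered by copies of $K_5$ is GGR in $\mathbb{R}^3$. For general $d$, the best bound we know comes from the following theorem, in which $d(d+1)$ is optimal.

\begin{theorem}[Vill\'anyi \cite{vi}]\label{thm:vi}
Every $d(d+1)$-connected graph is GGR in $\mathbb{R}^d$.
\end{theorem}

We show that subquadratic connectivity is enough for redundantly rigid graphs, apart from graphs that resemble Connelly's. The proof is a dimension count for pairs of frameworks with equal edge lengths. It borrows three ideas. Such a pair shares its stresses, as Connelly showed \cite{cn2}. The equilibrium equations can be differentiated along a family of frameworks, as in \cite{ght}; see also \cite{ga}. Finally, we expose the vertices in random order, as Vill\'anyi does \cite{vi}; see also \cite{jjv}.

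Section 2 states the main theorem and its consequences. Section 3 turns a counterexample into a system of subspaces. Section 4 proves a lemma on subspaces that satisfy many sparse relations, and Section 5 completes the count. Section 6 discusses open problems and the blow-up conjecture of Frank and Jiang.

\section{Main Result for Highly Connected Graphs}

\begin{theorem}\label{main}
There is a constant $d_0$ such that the following holds for all $d\geq d_0$. Let $G=(V,E)$ have connectivity at least $d^{1.9}$, and suppose that all its edges are stressed in $\mathbb{R}^d$. If $G$ is not GGR in $\mathbb{R}^d$, then there is a set $S\subset V$ such that $G-S$ is bipartite and
\[
|V|+d^{4/5}|S|\leq\binom{d+2}{2}.
\]
\end{theorem}

We do not assume that $G$ is GLR. The constant $d_0$ given by the proof is very large, and we have not optimized the exponents. Here are three consequences.

\begin{corollary}\label{cor:large}
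There is a constant $C$ such that, for every $d\geq1$ and every graph $G$ with connectivity at least $Cd^{1.9}$ and more than $\binom{d+2}{2}$ vertices, the following are equivalent in $\mathbb{R}^d$: $G$ is GGR; $G$ is GRR; all edges of $G$ are stressed.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:he}, each condition implies the next. The last implies the first by Theorem \ref{main} if $d\geq d_0$, and by Theorem \ref{thm:vi} if $d<d_0$ and $C=d_0^2$.
\end{proof}

\begin{corollary}\label{cor:sharp}
For all large $d$, the largest connectivity of a GPR graph in $\mathbb{R}^d$ is exactly $\lfloor (d+1)(d+2)/4\rfloor$.
\end{corollary}

\begin{proof}
The most balanced graph in Theorem \ref{thm:cn} has this connectivity. Let $G$ be any GPR graph with connectivity at least $d^{1.9}$, and take $S$ from Theorem \ref{main}. Then $S\neq V$. A vertex in the larger class of $G-S$ has degree at most $|S|+\frac12(|V|-|S|)\leq\frac12\binom{d+2}{2}$.
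\end{proof}

\begin{corollary}\label{cor:critical}
Let $d$ be large, and let $G$ be a GRR graph with connectivity at least $d^{1.9}$ and at least $\binom{d+2}{2}$ vertices. Then $G$ is GPR if and only if it is bipartite and has exactly $\binom{d+2}{2}$ vertices.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{main}. Conversely, such a bipartite graph is a spanning subgraph of one of the graphs in Theorem \ref{thm:cn}, so it is not GGR.
\end{proof}

\begin{remark}
The set $S$ cannot be omitted. The cone over a balanced Connelly graph for $\mathbb{R}^{d-1}$ is GPR in $\mathbb{R}^d$, is not bipartite, and has $\binom{d+2}{2}-d$ vertices. This also shows that the coefficient $d^{4/5}$ cannot be raised beyond $d$.
\end{remark}

\section{Pairs of Equivalent Frameworks}

In Sections 3--5 we fix a graph $G$ that satisfies the hypotheses of Theorem \ref{main} and is not GGR. Put
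\[
n=|V|,\qquad r=d+1,\qquad \kappa=\lceil d^{1.9}\rceil .
\]
We assume that $r$ is large. All asymptotic notation refers to $r\to\infty$ and is uniform in $G$.

It is convenient to use inner products in dimension $r$ instead of distances in dimension $d$. Let $G^\circ$ be $G$ with a loop added at each vertex. For a graph $H$ with $G\subseteq H\subseteq G^\circ$ and a map $x\colon V\to\mathbb{C}^r$, put $f_H(x)=(x_u\cdot x_v)_{uv\in E(H)}$, where the dot product is bilinear. The annihilator of the image of $df_H(x)$ is identified with the space of symmetric matrices $\Omega$, supported on the edges and loops of $H$, such that $\sum_v\Omega_{uv}x_v=0$ for all $u$. We call these the \emph{stresses} of $H(x)$.

If $x_v=\tau_v(p_v,1)$ with $\tau_v\neq0$, then $\Omega\mapsto(\tau_u\tau_v\Omega_{uv})$ identifies the stresses of $G^\circ(x)$ with the stress matrices of $G(p)$. So for generic $x$, every edge of $G$ lies in the support of a stress of $G^\circ(x)$. Some loops may not. \emph{From now on $H$ is the graph obtained from $G^\circ$ by deleting those loops, and $b$ is their number.} A vertex with a loop in $H$ counts as one of its own $H$-neighbors.

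Let $W=\mathbb{C}^r\oplus\mathbb{C}^r$, with the form $\langle(x,y),(x',y')\rangle=x\cdot x'-y\cdot y'$. The next lemma gives an orthogonal representation of the complement of $H$, in the sense of \cite{lss}.

\begin{lemma}\label{lem:rep}
There are vectors $a_v=(x_v,y_v)\in W$, $v\in V$, with the following properties.
\begin{enumerate}
\item The map $x$ is generic. In particular, any $r$ of the $a_v$ are linearly independent.
\item $\langle a_u,a_v\rangle=0$ for all $uv\in E(H)$. If $b=0$, this fails for some other pair.
\item The coordinates of $a$ have transcendence degree at least $rn+\binom r2+b$ over $\mathbb{Q}$.
\item If $uw\in E(H)$, then $a_u$ has a non-zero coefficient in some linear relation among the vectors at the $H$-neighbors of $w$.
\item Let $vw\in E(H)$, where $v=w$ is allowed. If $\tau$ is orthogonal to the vectors at all $H$-neighbors of $v$, and $\tau'$ to those at all $H$-neighbors of $w$, then $\langle\tau,\tau'\rangle=0$.
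\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the Zariski closure of the image of $f_H$. The map $f_{G^\circ}$ is invariant under the orthogonal group, so its generic rank is at most $rn-\binom r2$. Deleting the $b$ loops does not change the stresses, and hence $\dim M\leq rn-\binom r2-b$.

By generic smoothness \cite[III.10.7]{ha}, there is a smooth dense open set $M_0\subseteq M$, defined over $\overline{\mathbb{Q}}$, over which $f_H$ is a submersion. Therefore
\[
\mathcal{Z}=\{(x,y): f_H(x)=f_H(y)\in M_0\}
\]
is smooth of dimension $2rn-\dim M$, and each of its components projects dominantly to the $x$-coordinates. Its tangent space at $a=(x,y)$ consists of all $\dot a$ with
\begin{equation}\label{eq:tangent}
\langle a_u,\dot a_v\rangle+\langle a_v,\dot a_u\rangle=0\qquad(uv\in E(H)).
\end{equation}
If $b=0$, then Theorem \ref{thm:cone} shows that the cone over $G$ is not GGR. Placing its apex at the origin gives a point $(x,y)\in\mathcal{Z}$ at which $x$ and $y$ have different Gram matrices, and we choose the component through this point. If $b>0$, we choose any component. Let $a$ be a generic point of the chosen component. This gives (1)--(3).

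At each point of $\mathcal{Z}$, the images of $df_H(x)$ and $df_H(y)$ both equal the tangent space of $M_0$. Thus every stress $\Omega$ of $H(x)$ satisfies $\Omega a=0$, and these stresses form a vector bundle over $\mathcal{Z}$. Row $w$ of a stress with $\Omega_{uw}\neq0$ gives (4).

Let $\dot a$ and $\dot a'$ be tangent vectors at $a$. Extend a stress $\Omega$ along a curve in $\mathcal{Z}$ with derivative $\dot a$. Differentiating gives $\dot\Omega a+\Omega\dot a=0$. Pair this equation with $\dot a'$. The first term vanishes by \eqref{eq:tangent}, because $\dot\Omega$ is symmetric and supported on $H$. Hence $\sum_{u,u'}\Omega_{uu'}\langle\dot a_u,\dot a'_{u'}\rangle=0$. In the situation of (5), we may take $\dot a$ to be $\tau$ at $v$ and zero elsewhere, and $\dot a'$ to be $\tau'$ at $w$ and zero elsewhere. A stress with $\Omega_{vw}\neq0$ then gives $\langle\tau,\tau'\rangle=0$.
\end{proof}

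Fix such vectors. Let $N_v$ be the span of the vectors at the $H$-neighbors of $v$, and let $T_v=N_v^\perp$. By (4), $N_v$ is already spanned by the vectors at the neighbors of $v$ in $G$. By (1), we can write
\[
\dim N_v=r+\delta_v,\qquad \dim T_v=r-\delta_v,\qquad \delta_v\geq0 .
\]
We call $\delta_v$ the \emph{defect} of $v$ and put $\Delta=\sum_v\delta_v$. Properties (2) and (5) say that
\begin{equation}\label{eq:local}
a_v\in T_v\subseteq N_w\qquad\text{whenever } vw\in E(H).
\end{equation}

We measure dimensions by transcendence degree. For lists $A,B$ of vectors and subspaces, the \emph{cost} $c(A\mid B)$ is the transcendence degree of the field of definition of $(A,B)$ over that of $B$. We write $c(A)$ if $B$ is empty. Costs obey the chain rule, and extra conditioning cannot increase them. So we can bound a cost by \emph{paying} for objects one after another, including auxiliary ones.

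An object is \emph{known} if it has cost zero given what has been paid for. Sums, intersections and orthogonal complements of known subspaces are known. A vector in a known affine subspace of dimension $m$ costs at most $m$. A $j$-dimensional subspace of a known $m$-dimensional space costs at most $j(m-j)$.

The function $\dist(A,B)=\dim(A+B)-\dim(A\cap B)$ is a metric on the subspaces of $W$, and it is preserved by taking orthogonal complements. Paying first for $A\cap B$ and then for the missing basis vectors of $B$ shows that
\begin{equation}\label{eq:dist}
c(B\mid A)\leq 2r\dist(A,B).
\end{equation}
The \emph{weight} of a walk is the sum of the defects of its vertices, counted with multiplicity.

\begin{lemma}\label{lem:walk}
Suppose that $H$ has a walk of weight $\omega$ from $v$ to $w$. Then $N_w$ is within distance $2\omega$ of $N_v$ if the walk has even length, and of $T_v$ if it has odd length. In both cases $c(T_w\mid T_v)\leq4r\omega$.
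\end{lemma}

\begin{proof}
For each edge or loop $uu'$, \eqref{eq:local} gives $\dist(T_u,N_{u'})=\dist(N_u,T_{u'})=\delta_u+\delta_{u'}$. Now use the triangle inequality and \eqref{eq:dist}.
\end{proof}

Our goal is the following counterpart to Lemma \ref{lem:rep}(3).

\begin{proposition}\label{prop:count}
If $o$ is a vertex of minimum defect, then $c(a\mid T_o)\leq rn-\Delta/4$.
\end{proposition}

Here is the idea. Call an $r$-dimensional subspace of $N_v$ a \emph{core} of $v$. Once a core is known, $a_v$ costs at most $r$. If the vertices are then paid for in random order, about half of the other $\delta_v$ dimensions of $N_v$ are known before $v$ is reached, and we save $\delta_v/2$. The work lies in obtaining the cores at total cost $o(\Delta)$.

\section{Subspaces Pinned by Sparse Relations}

Set
\[
k=r^{0.63},\qquad \sigma=r^{0.12}+1,\qquad \rho=\lfloor r^{1.77}\rfloor .
\]
We say that a vertex $v$ is \emph{pinned} to a set $Y\subseteq V$ if there are subspaces $F\subseteq W$ and $\Lambda\subseteq\mathbb{C}^Y$ such that
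\begin{itemize}
\item $N_v\subseteq F$ and $\dim F\leq r+k$;
\item $\Lambda$ has a basis of $\rho$ vectors, each with at most $\sigma$ non-zero entries;
\item $\sum_u\lambda_ua_u\in F$ for all $\lambda\in\Lambda$.
\end{itemize}
A single $T_v$ may cost as much as $r^2$. We show that pinned vertices are much cheaper on average.

\begin{lemma}\label{lem:pinned}
If $v_1,\dots,v_t$ are pinned to $Y$, then
\[
c(T_{v_1},\dots,T_{v_t})=O\big(r^{1.89}t+r^{0.36}|Y|\big).
\]
\end{lemma}

\begin{proof}
Let $F_i$ and $\Lambda_i$ be the subspaces for $v_i$. Note that $c(\Lambda_i)\leq\rho\sigma=O(r^{1.89})$. For $u\in Y$, let $\mu(u)$ be the number of $i$ for which some vector of $\Lambda_i$ is non-zero at $u$. Identify $Y$ with $\{1,\dots,|Y|\}$ so that $\mu$ is non-increasing. Then $\mu(u)\leq t\rho\sigma/u$. For $0\leq\ell\leq\lceil\log_2r\rceil$, put $n_\ell=2^\ell|Y|/r$ and $Y_\ell=\{u\in Y:u\leq n_\ell\}$, and let $Y_{-1}=\emptyset$. We have $\sum_\ell n_\ell\leq4|Y|$.

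Row reduction gives a basis of $\Lambda_i$ whose vectors have their last non-zero entries in distinct positions. For some $\ell$, which we call the \emph{level} of $i$, we can choose a set $L_i\subseteq Y_\ell\setminus Y_{\ell-1}$ of $\rho'=\lceil\rho/(2\log_2r)\rceil$ of these positions. Thus
\begin{equation}\label{eq:pin}
a_u+\sum_{w<u}\lambda^{i,u}_wa_w\in F_i\qquad(u\in L_i),
\end{equation}
with coefficients that are known once $\Lambda_i$ is.

[Level $0$] Pay for all $a_u$ with $u\in Y_0$, at cost at most $2|Y|$. For each $i$ of level $0$, pay for $\Lambda_i$. The span $J\subseteq F_i$ of the vectors \eqref{eq:pin} is now known. Let $J'$ be its projection to the $x$-coordinates, and let $j=\dim J'$.

To bound $j$, we make a separate count. Given $\Lambda_i$, $J'$ and the earlier $x_w$, each $x_u$ with $u\in L_i$ costs at most $j$. Since $x$ is generic,
\[
r|Y_0|\leq\rho\sigma+r(r-j)+r|Y_0|-\rho'(r-j).
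\]
So $r-j=O(\sigma\log r)$. Both $J$ and $N_{v_i}$ therefore have codimension $O(k)$ in $F_i$, and $T_{v_i}$ costs a further $O(rk)$ by \eqref{eq:dist}.

[Levels $\ell\geq1$] Let $g=\lfloor r^{0.75}\rfloor$, and split the $y$-coordinates into $m=\lceil r/g\rceil$ blocks of size at most $g$. Let $W_j\subseteq W$ be the coordinate subspace given by all the $x$-coordinates and the $j$th block. Put $A_{ij}=F_i^\perp\cap W_j$.

Since $F_i$ projects onto the $x$-coordinates, $F_i^\perp$ projects injectively to the $y$-coordinates. The image has codimension at most $k$. Hence $\dim A_{ij}\leq g$, and $\sum_jA_{ij}$ is a direct sum of dimension at least $r-mk$ inside $T_{v_i}$. Given all the $A_{ij}$, each $T_{v_i}$ thus costs at most $2rmk=O(r^{1.88})$. It remains to pay for the $A_{ij}$.

Fix $\ell\geq1$ and $j$. Start with subspaces $R_u=0$ for $u\in Y_\ell$. As long as some $i$ of level $\ell$ satisfies
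\begin{equation}\label{eq:greedy}
\sum_{u\in L_i}\big(\dim(R_u+A_{ij})-\dim R_u\big)\geq\rho'k,
\end{equation}
\emph{select} it, and replace $R_u$ by $R_u+A_{ij}$ for each $u\in L_i$. Suppose that $q$ indices have been selected when the process stops, and put $\Sigma=\sum_u\dim R_u$. Then $\Sigma\geq q\rho'k$.

We bound $\Sigma$ by another separate count. Let $\bar a_u$ be the coordinate projection of $a_u$ to $W_j$. The spaces $\Lambda_i$ and $A_{ij}$ for the selected $i$ cost at most $q(\rho\sigma+2rg)$, which is at most $\Sigma/2$. Given these and the $\bar a_w$ with $w<u$, the relations \eqref{eq:pin} determine the functional $\langle\,\cdot\,,\bar a_u\rangle$ on $R_u$. The form is nondegenerate on $W_j$, so $\bar a_u$ then costs at most $r+g-\dim R_u$. Since $\bar a_u$ includes the generic vector $x_u$,
\[
r|Y_\ell|\leq\Sigma/2+(r+g)|Y_\ell|-\Sigma .
\]
Consequently $\Sigma\leq2gn_\ell$ and $q\leq2gn_\ell/(\rho'k)$.

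Now pay for the selected $A_{ij}$, at cost at most $2rgq$. This makes every $R_u$ known. If $i$ is not selected and $u\in L_i$, then paying first for $A_{ij}\cap R_u$ shows that $A_{ij}$ costs at most
\[
g\dim R_u+2r\big(\dim(R_u+A_{ij})-\dim R_u\big).
\]
Average this over $u\in L_i$. As \eqref{eq:greedy} fails, the cost is at most $2rk+(g/\rho')\sum_{u\in L_i}\dim R_u$. Each $u\in Y_\ell\setminus Y_{\ell-1}$ lies in at most $\mu(u)\leq2t\rho\sigma/n_\ell$ of the sets $L_i$. If $t_\ell$ indices have level $\ell$, the total for this $\ell$ and $j$ is therefore at most
\[
\frac{4rg^2n_\ell}{\rho'k}+2rkt_\ell+\frac{4g^2t\rho\sigma}{\rho'} .
\]
Summing over the $O(r/g)$ blocks and the $O(\log r)$ levels gives
\[
O\big(r^{0.35}|Y|\log r+r^{1.88}t+r^{1.87}t\log^2r\big).\qedhere
\]
\end{proof}

\section{Proof of the Dimension Bound}

Fix a vertex $o$ of minimum defect, and put $h=r^{0.4}$. A vertex $v$ is \emph{tight} if $\delta_v=0$, \emph{loose} if $\delta_v>0$, and a \emph{hub} if $\delta_v>h$. Let $V_+$ be the set of loose vertices and $Y$ the set of hubs. Then $|V_+|\leq\Delta$ and $h|Y|\leq\Delta$. Unless we say otherwise, neighbors are taken in $G$.

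For a tight vertex $z$, let $Z$ be its component in the subgraph induced by the tight vertices. Let $P_z$ be the set of loose vertices with a neighbor in $Z$. By Lemma \ref{lem:walk}, $\{T_{z'},N_{z'}\}=\{T_z,N_z\}$ for all $z'\in Z$. So each $a_u$ with $u\in P_z$ lies in one of the two $r$-dimensional spaces $T_z$ and $N_z$.

If $|P_z|<\kappa$, then $V=Z\cup P_z$, since $G$ is $\kappa$-connected. We call this the \emph{dominated case}. It is treated at the end of the proof of Proposition \ref{prop:count}, and until then we assume that $|P_z|\geq\kappa$ for all tight $z$.

If $v$ is loose and has no tight neighbor, let $P_v$ be its set of neighbors. Such vertices, together with the tight ones, are called \emph{plain}. For any vertex $u$, let $u^*=u$ if $u$ is plain, and otherwise let $u^*$ be a tight neighbor of $u$. Every plain $v$ has $P_v\subseteq V_+$ and $|P_v|\geq\kappa$. Moreover:
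\begin{itemize}
\item[(P1)] If $v$ is plain and $T_v$ is known, then each $a_u$ with $u\in P_v$ costs at most $r+\delta_v$.
\item[(P2)] If $2r$ of the vectors $a_w$ with $w\in P_{u^*}$ are known, then a core of $u$ is known.
\end{itemize}
For (P2), any $r$ of the vectors are independent. If $z=u^*$ is tight, then $r$ of them span $T_z$ or $N_z$, so both spaces are known. By \eqref{eq:local}, one of them is a core of $u$.

A \emph{cluster} is a component of $G-Y$. A non-hub $u$ is \emph{anchored} if there are at least $\kappa/4$ hubs among its neighbors, or at least $\kappa/4$ hubs in $P_{u^*}$. A cluster is \emph{free} if it contains neither $o$ nor an anchored vertex. If $u$ lies in a free cluster $B$, then $u$ has more than $3\kappa/4$ neighbors in $B$, and $|P_{u^*}\cap B|>3\kappa/4$. In particular, there are $O(\Delta/\kappa)$ free clusters.

\begin{lemma}\label{lem:free}
Let $B$ be a free cluster whose defects sum to at most $r^{2.01}$. Then some vertex of $B$ is pinned to $Y$.
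\end{lemma}

\begin{proof}
Let $B_+=B\cap V_+$, so that $|B_+|\leq r^{2.01}$.

First we show that any two vertices of $B$ are joined by a path of weight $O(r^{0.51})$. Take a path in $B$ between them with as few loose vertices as possible, and let these be $u_1,u_2,\dots$ in order. Each vertex of $P_{u_i^*}\cap B$ can be reached from $u_i$ by a walk whose interior is tight. By minimality, these sets for $i=3,6,9,\dots$ are disjoint. So the path has $O(|B_+|/\kappa)=O(r^{0.11})$ loose vertices, each of defect at most $h$.

Next we choose subspaces $F_u\supseteq T_u$ for $u\in B$, of dimension at most $r+h$, so that only $O(r^{0.11}\log r)$ distinct subspaces occur. If $z\in B$ is tight, then $T_z$ or $N_z$ contains at least $3\kappa/8$ of the vectors $a_w$ with $w\in B_+$. Two distinct $r$-dimensional subspaces share fewer than $r$ of these vectors. So $m$ such subspaces contain at least $3\kappa m/8-rm^2$ of them, which is impossible for $m=\lceil3r^{2.01}/\kappa\rceil$. Hence there are only $O(r^{0.11})$ distinct spaces $T_z$ and $N_z$ with $z\in B$ tight.

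If $u$ is tight, take $F_u=T_u$. If $u$ is not plain, take $F_u=N_{u^*}$. Each remaining $u$ has more than $3\kappa/4$ neighbors in $B_+$, so a greedy choice gives $O(r^{0.11}\log r)$ vertices of $B_+$ that include a neighbor $v$ of every such $u$. Take $F_u=N_v$. In all cases $T_u\subseteq F_u$ by \eqref{eq:local}, and $\dist(T_u,F_u)\leq2h$.

Since $B$ exists, $o$ is not a hub, and so $o\notin B\cup Y$. A vertex cover of the edges between $B$ and $Y$ either contains $B$ or separates a vertex of $B$ from $o$. By K\H{o}nig's theorem, these edges contain a matching of size at least $3\kappa/4$. At most $r^{1.89}$ vertices of $B$ have defect greater than $r^{0.12}$, and we discard the matching edges at those vertices. Join the remaining endpoints in $B$ to a fixed vertex of $B$ by paths of weight $O(r^{0.51})$, and keep those whose paths have the more frequent parity. This leaves at least $\kappa/4$ disjoint edges $w_ih_i$, with $w_i\in B$ and $h_i\in Y$. Here $\delta_{w_i}\leq r^{0.12}$, and $\dist(N_{w_i},N_{w_1})=O(r^{0.51})$ by Lemma \ref{lem:walk}.

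Let $F$ be the sum of $N_{w_1}$ and the spaces $F_u$, where $u\in B$ runs over the $H$-neighbors of the $w_i$. By \eqref{eq:local}, each of these $F_u$ is within distance $O(r^{0.51})$ of $N_{w_1}$. Therefore
\[
\dim F\leq r+O(r^{0.62}\log r)\leq r+k .
\]

For a given $i$, let $N'$ be the span of the vectors at the $H$-neighbors of $w_i$ in $B$. Then $N'\subseteq F$ and $\dim N'\geq r$, so $N_{w_i}/N'$ has dimension at most $r^{0.12}$. Consider the images in this quotient of the vectors at the hubs adjacent to $w_i$. By Lemma \ref{lem:rep}(4), the image of $a_{h_i}$ lies in a minimal dependent set of them, which has at most $\sigma$ elements. This gives $\lambda^i\in\mathbb{C}^Y$ with at most $\sigma$ non-zero entries, such that $\lambda^i_{h_i}\neq0$ and $\sum_u\lambda^i_ua_u\in F$.

Finally, choose indices $i$ one at a time so that $h_i$ is outside the supports of the vectors chosen earlier. We obtain at least $\kappa/(4\sigma)\geq\rho$ linearly independent vectors $\lambda^i$. Thus $w_1$ is pinned to $Y$.
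\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Choose a maximal set $D$ of plain non-hubs together with pairwise disjoint sets $Q_v\subseteq P_v\setminus Y$, $v\in D$, each of size $\lceil\kappa/4\rceil$. Then $|D|\leq4\Delta/\kappa$. Put $U=\bigcup_{v\in D}Q_v$. By maximality,
\begin{equation}\label{eq:cover}
|P_v\cap(U\cup Y)|\geq\kappa/4\qquad\text{for every plain non-hub } v .
\end{equation}

Let $X$ be a random set containing each loose vertex independently with probability $r^{-0.85}$. We call its members \emph{seeds}. By Chernoff's bound, any given set of at least $\kappa/4$ loose vertices contains at least $2r$ seeds, except with probability at most $e^{-r}$. We now pay for $a$ in six steps, given $T_o$. Each vertex has an allowance of $r$, and we keep track of the expected excess over the allowances.

[Step 1: hub seeds] Pay for $a_u$, $u\in X\cap Y$. Each costs at most $2r$, so the expected excess is at most $r^{0.15}|Y|=o(\Delta)$. Any given anchored vertex now has a known core, except with probability at most $e^{-r}$.

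[Step 2: the spaces $T_v$ for $v\in D$] In each free cluster $B$ we choose a \emph{root} $v_B$ and pay for $T_{v_B}$. If the defects in $B$ sum to more than $r^{2.01}$, choose any vertex and pay at most $r^2$. These payments total $o(\Delta)$. In each other free cluster, choose a pinned vertex by Lemma \ref{lem:free}. There are $O(\Delta/\kappa)$ of these, so by Lemma \ref{lem:pinned} they cost
\[
O\big(r^{1.89}\Delta/\kappa+r^{0.36}\Delta/h\big)=o(\Delta).
\]

Call a vertex a \emph{post} if it is $o$, a root, an anchored vertex, or a member of $D$. Every non-hub $u$ is joined to a post by a walk of weight at most $3h$ inside its cluster. Indeed, if $u^*$ is not a post, then $P_{u^*}$ contains more than $3\kappa/4$ non-hubs. By maximality it meets some $Q_v$ in a vertex $w$. There is then a walk from $u$ through $w$ to $v$ with at most three loose vertices.

It follows that the posts of each cluster are connected to each other by steps of weight at most $6h$. We can thus order $D$ so that each member has a walk of weight at most $6h$ to $o$, a root, an anchored vertex, or an earlier member. If an anchored vertex $w$ has a known core, then $T_w$ costs at most $2rh$. By Lemma \ref{lem:walk}, each $T_v$ with $v\in D$ has expected cost $O(rh)+r^2e^{-r}$. The total is $O(rh\Delta/\kappa)=o(\Delta)$.

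[Step 3: seeds in $U$] By (P1), each $a_u$ with $u\in X\cap U$ costs at most $r+h$. The expected excess is at most $r^{-0.85}h\Delta=o(\Delta)$.

[Step 4: the other seeds] By \eqref{eq:cover} and (P2), any given non-hub now has a known core, except with probability at most $e^{-r}$. So the remaining seeds have expected excess at most $re^{-r}\Delta=o(\Delta)$.

[Step 5: the other loose vertices] Pay for these in a uniformly random order. For a loose vertex $u$, fix at most $2r$ neighbors whose vectors span $N_u$. With probability at least $1-(2r+1)e^{-r}$, the seeds determine, by (P2), both a core of $u$ and the space $T_z$ for each tight $z$ among these neighbors. Condition on a set $X$ for which this happens and $u\notin X$.

By \eqref{eq:local}, the sum of the core and these spaces $T_z$ is a known subspace $C\subseteq N_u$. The quotient $N_u/C$ has a basis consisting of the vectors at no more than $\delta_u$ loose neighbors of $u$. Each of these is paid for before $u$ with probability at least $1/2$. When we reach $u$, we therefore know a subspace of $N_u$ of expected dimension at least $r+\delta_u/2$. Since $a_u$ is orthogonal to it, $a_u$ has expected cost at most $r-\delta_u/2$.

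In the exceptional event, $a_u$ costs at most $2r$. Also, $u$ is a seed with probability $o(1)$. So the expected excess in this step is at most $-(\frac12-o(1))\Delta$.

[Step 6: the tight vertices] All loose vectors are now known. By (P2), so is $T_z$ for each tight $z$, and $a_z$ costs at most $r$.

For every outcome, the total paid is an upper bound for $c(a\mid T_o)$. Its expectation is at most $rn-(\frac12-o(1))\Delta\leq rn-\Delta/4$.

In the dominated case, $o$ is tight and $T_o$ determines $T_z$ for all tight $z$. Every loose vertex has a tight neighbor, and hence a known core. We then use only Steps 5 and 6, with $X=\emptyset$.
\end{proof}

We can now finish the argument.

\begin{proof}[Proof of Theorem \ref{main}]
Let $o$ be a vertex of minimum defect. Lemma \ref{lem:rep}(3) and Proposition \ref{prop:count}, together with $c(T_o)\leq r^2$, give
\begin{equation}\label{eq:final}
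b+\frac{\Delta}{4}\leq c(T_o)-\binom r2\leq\binom{r+1}{2}.
\end{equation}
Recall that the totally isotropic $r$-dimensional subspaces of $W$ form a variety of dimension $\binom r2$.

Suppose that some tight vertex has a loop in $H$, and take it as $o$. Then $T_o=N_o$ by \eqref{eq:local}. So $T_o$ is totally isotropic, and \eqref{eq:final} forces $b=\Delta=0$. By Lemma \ref{lem:walk}, all the $T_v$ equal $T_o$. Then all the $a_v$ are mutually orthogonal, contrary to Lemma \ref{lem:rep}(2).

Hence every vertex is loose or has no loop in $H$, and so $b+\Delta\geq n>\kappa$. By \eqref{eq:final},
\begin{equation}\label{eq:far}
c(T_o)\geq\binom r2+\frac\kappa4 .
\end{equation}

Let $S=\{v:\delta_v>r^{0.85}\}$. We have $\Delta=O(r^2)$ by \eqref{eq:final}, so $o\notin S$. Any other vertex $v$ is joined to $o$ by $\kappa$ internally disjoint paths, and the interior of one of them has weight at most $\Delta/\kappa=O(r^{0.1})$. Thus for each $v\notin S$ we can fix a path from $o$ to $v$ of weight $O(r^{0.85})$. Color $v$ by the parity of its length.

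Suppose that an edge or loop of $H-S$ has both ends of the same color. Then there is a closed walk at $o$ of odd length and weight $O(r^{0.85})$, and Lemma \ref{lem:walk} gives $\dist(T_o,N_o)=O(r^{0.85})$. The space $T_o\cap N_o$ is totally isotropic and has dimension $r-O(r^{0.85})$. Extend it to a totally isotropic space $I$ of dimension $r$. By \eqref{eq:dist},
\[
c(T_o)\leq c(I)+2r\dist(I,T_o)\leq\binom r2+O(r^{1.85}),
\]
which contradicts \eqref{eq:far}.

So $G-S$ is bipartite, and no vertex outside $S$ has a loop in $H$. Therefore $b\geq n-|S|$ and $\Delta\geq r^{0.85}|S|$. Substituting in \eqref{eq:final} gives
\[
n+\Big(\frac{r^{0.85}}{4}-1\Big)|S|\leq\binom{d+2}{2},
\]
and the coefficient of $|S|$ exceeds $d^{4/5}$ for large $d$.
\end{proof}

\section{Further Exploration}

The rings of cliques in \cite{jkt} show that the connectivity in Corollary \ref{cor:large} must be at least $2d-1$ when $d\geq3$. We do not know of any superlinear lower bound, and our argument does not reach the following statement.

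\begin{conjecture}
There is a constant $C$ such that every $Cd$-connected GRR graph with more than $\binom{d+2}{2}$ vertices is GGR in $\mathbb{R}^d$.
\end{conjecture}

Our proof also gives no information in small dimensions. It is natural to ask whether Corollary \ref{cor:sharp} holds for all $d\geq4$.

Frank and Jiang \cite{fj} close with a conjecture in the opposite direction. A \emph{blow-up} of a graph replaces each vertex by a non-empty independent set and each edge by a complete bipartite graph. They conjectured that every connected graph with at least two vertices has a blow-up that is GPR in some dimension, and they report experimental support for graphs with at most five vertices. The conjecture fails for six.

\begin{proposition}
Attach one pendant vertex to each corner of a triangle. No blow-up of the resulting graph is GPR in any dimension.
\end{proposition}

\begin{proof}
Consider a $(d+1)$-connected blow-up $G$. The sets $A_1,A_2,A_3$ that replace the corners are vertex cuts, so each has at least $r=d+1$ vertices. Let $x\colon V\to\mathbb{R}^r$ be generic, and suppose that $y\colon V\to\mathbb{R}^r$ satisfies $f_{G^\circ}(y)=f_{G^\circ}(x)$. Let $X_i$ and $Y_i$ be the matrices whose rows are the $x_v$ and the $y_v$, respectively, for $v\in A_i$.

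For $i\neq j$, the matrix $Y_iY_j^T=X_iX_j^T$ has rank $r$. Hence $Y_i=X_iM_i$, where $M_iM_j^T$ is the identity for all $i\neq j$. This forces $M_1=M_2=M_3$ to be an orthogonal matrix $M$. Every other vertex $v$ is adjacent to all of some $A_i$, so $y_v=x_vM$ as well. Thus the cone over $G$ is GGR in $\mathbb{R}^{d+1}$, and $G$ is GGR in $\mathbb{R}^d$ by Theorem \ref{thm:cone}.
\end{proof}

It remains open which graphs do have a GPR blow-up.

\begin{thebibliography}{99}

\bibitem{ar} L. Asimow and B. Roth, \emph{The rigidity of graphs}, Trans. Amer. Math. Soc. 245 (1978), 279--289.

\bibitem{cn} R. Connelly, \emph{On generic global rigidity}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4 (1991), 147--155.

\bibitem{cn2} R. Connelly, \emph{Generic global rigidity}, Discrete Comput. Geom. 33 (2005), 549--563.

\bibitem{cw} R. Connelly and W. Whiteley, \emph{Global rigidity: the effect of coning}, Discrete Comput. Geom. 43 (2010).

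\bibitem{fj} S. Frank and J. Jiang, \emph{New classes of counterexamples to Hendrickson's global rigidity conjecture}, Discrete Comput. Geom. 45 (2011); arXiv:0909.2893.

\bibitem{ga} D. Garamv\"olgyi, \emph{Stress-linked pairs of vertices and the generic stress matroid}, arXiv:2308.16851.

\bibitem{ggj} D. Garamv\"olgyi, S. J. Gortler and T. Jord\'an, \emph{Globally rigid graphs are fully reconstructible}, Forum Math. Sigma 10 (2022); arXiv:2105.04363.

\bibitem{ght} S. J. Gortler, A. D. Healy and D. P. Thurston, \emph{Characterizing generic global rigidity}, Amer. J. Math. 132 (2010), 897--939.

\bibitem{gr} G. Grasegger, \emph{Minimal counterexamples to Hendrickson's conjecture on globally rigid graphs}, arXiv:2212.11818.

\bibitem{ha} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{he} B. Hendrickson, \emph{Conditions for unique graph realizations}, SIAM J. Comput. 21 (1992), 65--84.

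\bibitem{jj} B. Jackson and T. Jord\'an, \emph{Connected rigidity matroids and unique realizations of graphs}, J. Combin. Theory Ser. B 94 (2005), 1--29.

\bibitem{jjv} B. Jackson, T. Jord\'an and S. Vill\'anyi, \emph{Rank contributions of vertices in rigidity matroids of clique covered graphs}, arXiv:2607.26266.

\bibitem{jkt} T. Jord\'an, C. Kir\'aly and S. Tanigawa, \emph{Generic global rigidity of body-hinge frameworks}, J. Combin. Theory Ser. B 117 (2016), 59--76.

\bibitem{lss} L. Lov\'asz, M. Saks and A. Schrijver, \emph{Orthogonal representations and connectivity of graphs}, Linear Algebra Appl. 114/115 (1989), 439--454.

\bibitem{sy} T. Sun and C. Ye, \emph{Rigidity of graph joins and Hendrickson's conjecture}, arXiv:1011.3208.

\bibitem{ta} S. Tanigawa, \emph{Sufficient conditions for the global rigidity of graphs}, J. Combin. Theory Ser. B 113 (2015), 123--140.

\bibitem{vi} S. Vill\'anyi, \emph{Every $d(d+1)$-connected graph is globally rigid in $\mathbb{R}^d$}, arXiv:2312.02028.

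\end{thebibliography}

\end{document}
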